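\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\X}{\mathfrak X}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\U}{\mathsf{U}}

\begin{document}

\title[Character varieties detect every mapping class]{The topology of character varieties detects every mapping class}
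\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every non-trivial mapping class of a closed surface of genus at least three acts on the $\SU(n)$ and $\SL(n,\C)$ character varieties, for all large $n$, by a homeomorphism that is not isotopic to the identity. The obstruction is cohomological. If $I$ is the augmentation ideal of the surface group $\pi$, we embed $I/I^{n+1}$ equivariantly in the cohomology of $\Hom(\pi,\U(n))$ relative to the block diagonal representations. Consequently the equivariant homotopy type of the rank $n$ representation variety detects the Torelli group down to the $n$-th term of the Johnson filtration, although the Torelli group acts trivially on its Borel equivariant cohomology.
\end{abstract}

\maketitle

\section{Introduction}

How much of the mapping class group can be seen in the topology of character varieties? By the work of Atiyah and Bott \cite{AB}, the equivariant cohomology of flat unitary connections sees none of the Torelli group, in any rank. Cappell, Lee and Miller \cite{CLM} found that the ordinary cohomology of the $\SU(2)$ character variety sees part of it. Daskalopoulos, Wentworth and Wilkin \cite{DWW} determined its action on equivariant cohomology for $\SL(2,\C)$, which is through the Prym representations of double covers. For the twisted $\SL(n,\C)$ character varieties, Larsen \cite{Lar} recently showed that the action on cohomology is likewise governed by the homology of an abelian cover. In this paper we show that finer topological invariants see the entire mapping class group as the rank grows.

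Let $M$ be a closed oriented surface of genus $g\geq2$ with base point $p$, and put $\pi=\pi_1(M,p)$. Throughout, $G$ is one of the groups
\[
\U(n),\qquad \GL(n,\C),\qquad \SU(n),\qquad \SL(n,\C),
\]
and $m$ is its rank. Thus $m=n$ in the first two cases and $m=n-1$ in the last two. The character variety $\X(\pi,G)$ is the space of conjugacy classes of semisimple representations $\pi\to G$, with its classical topology. An element $\phi$ of the mapping class group $\Mod(M)$ induces the homeomorphism $\phi^\sharp[\rho]=[\rho\circ\phi_*]$ of $\X(\pi,G)$.

\begin{theorem}\label{T:main}
Let $g\geq3$ and $1\neq\phi\in\Mod(M)$. There is an integer $N$ such that, for all $n\geq N$ and each of the four groups $G$, the homeomorphism $\phi^\sharp$ of $\X(\pi,G)$ is not isotopic to the identity.
\end{theorem}

Here isotopies are through arbitrary homeomorphisms. They are not required to respect a symplectic structure, a smooth structure or a stratification. The integer $N$ can be read off from the action of $\phi$ on $\pi$ (Proposition \ref{P:criterion}). For a Dehn twist about a separating curve, $N=4$ suffices.

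The theorem rests on a result about the cohomology of representation varieties, which we now describe. For $1\leq k\leq n-1$ let $B_k=\GL(k,\C)\times\GL(n-k,\C)$ be the standard block diagonal subgroup. For a finitely generated group $\Gamma$ put
\[
R(\Gamma,G)=\Hom(\Gamma,G),\qquad D(\Gamma,G)=\bigcup_{k=1}^{n-1}\Hom(\Gamma,G\cap B_k).
\]
Then $\Aut(\Gamma)$ acts on the finite dimensional vector space\footnote{Homology and cohomology have rational coefficients unless we say otherwise.}
\begin{equation}\label{E:V}
V(\Gamma,G)=H^{2n-1}\bigl(R(\Gamma,G),D(\Gamma,G)\bigr).
\end{equation}
Let $e_1,\dots,e_n$ be the standard basis of $\C^n$. For $\gamma\in\Gamma$, the condition that $\rho(\gamma)e_n$ be a positive multiple of $e_1$ is never met on $D(\Gamma,G)$. It therefore defines a class $\beta_n(\gamma)\in V(\Gamma,G)$ (see Section \ref{S:def}). We extend $\beta_n$ linearly to the augmentation ideal $I\subset\Q\Gamma$.

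Write $L^1\Gamma=\Gamma$, $L^{k+1}\Gamma=[\Gamma,L^k\Gamma]$ for the lower central series. The \emph{Johnson filtration} of the based mapping class group is
\[
\J_k=\ker\bigl(\Mod(M,p)\to\Aut(\pi/L^{k+1}\pi)\bigr).
\]
Its first term is the Torelli group, and the intersection of all its terms is trivial.

\begin{theorem}\label{T:johnson}
Let $n\geq2$, and let $\Gamma$ be $\pi$ or a finitely generated free group.
\begin{enumerate}
\item The map $\beta_n:I\to V(\Gamma,G)$ is $\Aut(\Gamma)$-equivariant, and
\[
I^{n+1}\subset\ker\beta_n\subset I^{m+1}.
\]
In particular, for $G=\U(n)$ or $\GL(n,\C)$ it embeds $I/I^{n+1}$ in $V(\Gamma,G)$.
\item The kernel of the action of $\Mod(M,p)$ on $V(\pi,G)$ is contained in $\J_m$. For $G=\U(n)$ or $\GL(n,\C)$, the kernel of the action on the image of $\beta_n$ is exactly $\J_n$.
\item If $\phi\in\Mod(M,p)$ acts on $\Hom(\pi,G)$ by a map that is homotopic to the identity, equivariantly for conjugation by diagonal unitary matrices, then $\phi\in\J_m$.
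\end{enumerate}
\end{theorem}

For free groups this is a statement about word maps. A word in the commutator subgroup induces zero on the reduced cohomology of $G$. Equivariant homotopy retains much more.

\begin{corollary}\label{C:words}
Let $n\geq 2$, let $F$ be free of rank $r$, and let $w\in F\setminus L^{m+1}F$. Then the word map $w:G^r\to G$ is not $\U(n)$-equivariantly homotopic to the constant map $1$. Moreover, one of its values sends $e_n$ to a positive multiple of $e_1$.
\end{corollary}

For example, Thom \cite{Th} constructed non-trivial words that are uniformly close to $1$ on $\U(n)$. By the corollary, every such word lies in $L^{n+1}F$.

We mention the closest earlier work besides that cited above. Smith \cite{Sm} in genus two, and Daemi and Scaduto \cite{DS} in general, used Floer theory to prove that the action on the odd $\SU(2)$ character variety is faithful up to \emph{symplectic} isotopy. Theorem \ref{T:main} is a purely topological counterpart, at the price of letting the rank grow. Asymptotic faithfulness is known for quantum representations \cite{An,FWW} and for the homology of finite covers \cite{Ko}. Theorem \ref{T:johnson} is modeled on Beilinson's description of $\Q\Gamma/I^{n+1}$ by the relative homology of powers of a space (see \cite[Sect.\ 3]{DG}), and on Moriyama's theorem \cite{Mo} recovering the Johnson filtration from configuration spaces (see also \cite{DH}). In our setting block diagonal representations take the place of partial diagonals. For the non-equivariant cohomology of word maps see \cite{KT}.

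We do not determine the kernel of the action on the ordinary or Borel equivariant cohomology of $\X(\pi,G)$ in higher rank. Nor do we know whether ``isotopic'' can be replaced by ``homotopic'' in Theorem \ref{T:main}.

Section \ref{S:cohomology} introduces the classes $\beta_n$ and shows that they multiply like the terms of a Magnus expansion. In Section \ref{S:torelli} we construct relative cycles from sequences of curves on $M$, evaluate the classes on them, and prove Theorem \ref{T:johnson}. In Section \ref{S:topology} we show that isotopies of the character variety preserve its stratification. They can therefore be lifted to equivariant homotopies, and Theorem \ref{T:main} follows. Table \ref{Tab} compares these results with the earlier ones.

\section{Relative cohomology of representation varieties}\label{S:cohomology}

\subsection{Definitions}\label{S:def}
Let $S=S^{2n-1}\subset\C^n$ be the unit sphere, and let $\vartheta\in H^{2n-1}(S,S\setminus\{e_1\})$ be the orientation class. For $\gamma\in\Gamma$ define
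\[
s_\gamma:R(\Gamma,G)\to S,\qquad s_\gamma(\rho)=\rho(\gamma)e_n/|\rho(\gamma)e_n|.
\]
On $D(\Gamma,G)$ the values of $s_\gamma$ are orthogonal to $e_1$. We may therefore put
\[
\beta_n(\gamma)=s_\gamma^*\vartheta\in V(\Gamma,G).
\]
We allow $n=1$, in which case $D(\Gamma,G)$ is empty. Note that $\beta_n(1)=0$.

A homomorphism $h:\Gamma\to\Gamma'$ induces a map $V(\Gamma,G)\to V(\Gamma',G)$, which takes $\beta_n(\gamma)$ to $\beta_n(h\gamma)$. The classes are also compatible with restriction from $G$ to any of the other groups on our list that it contains. We refer to these two properties as \emph{naturality}. The first includes the equivariance asserted in Theorem \ref{T:johnson}.

Let $T\subset\U(n)$ be the diagonal torus. The subgroup $B_k$ is the fixed point set, under conjugation, of the circle $\{\operatorname{diag}(z1_k,1_{n-k})\}\subset T$. This gives the following.

\begin{lemma}\label{L:fixed}
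A $T$-equivariant self-map of $R(\Gamma,G)$ preserves $D(\Gamma,G)$. A $T$-equivariant map $R(\Gamma,G)\to\GL(n,\C)$ sends $D(\Gamma,G)$ into $\bigcup_kB_k$. In particular, if $\rho\mapsto\rho(\gamma)$ is $T$-equivariantly homotopic in $\GL(n,\C)$ to the constant map $1$, then $\beta_n(\gamma)=0$.
\end{lemma}

\subsection{A product formula}
Write $R_n$, $D_n$ and $V_n$ for the objects attached to $\Gamma$ and $\U(n)$. All the pairs used to define the product below are compact and semialgebraic, so excision applies to them.

Fix $1\leq k\leq n-1$. Let $D_{n,k}=R_k\times R_{n-k}$ be the $k$-th piece of $D_n$, and let $D_{n,k}'$ be the union of the other pieces. Then
\[
D_{n,k}\cap D'_{n,k}=(D_k\times R_{n-k})\cup(R_k\times D_{n-k}).
\]
So the cross product of $x\in V_k$ and $y\in V_{n-k}$ lies in
\[
H^{2n-2}(D_{n,k},D_{n,k}\cap D'_{n,k})\simeq H^{2n-2}(D_n,D'_{n,k}).
\]
We define $x*y\in V_n$ to be its image under the coboundary map of the triple $(R_n,D_n,D'_{n,k})$.

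\begin{proposition}\label{P:product}
There are signs $\epsilon_{n,k}=\pm1$, independent of $\Gamma$, such that for all $\gamma,\delta\in\Gamma$,
\begin{equation}\label{E:product}
\beta_n(\gamma\delta)=\beta_n(\gamma)+\beta_n(\delta)+\sum_{k=1}^{n-1}\epsilon_{n,k}\,\beta_k(\gamma)*\beta_{n-k}(\delta).
\end{equation}
\end{proposition}

\begin{proof}
The case $n=1$ is clear, so let $n\geq2$. Let $S_k'$ and $S_k''$ be the unit spheres in the spans of $e_1,\dots,e_k$ and of $e_{k+1},\dots,e_n$. Put
\[
W_k=S_k'\times S_k'',\qquad W=\bigcup_{k=1}^{n-1}W_k\subset S\times S.
\]
The map $f(\rho)=(\rho(\gamma)^{-1}e_1,\rho(\delta)e_n)$ sends $R_n$ to $S\times S$ and $D_{n,k}$ to $W_k$. We will obtain \eqref{E:product} by pulling back an identity in $H^{2n-1}(S\times S,W)$.

Use coordinates $(u,v)$ on $S\times S$. The submanifolds $\{u=v\}$, $\{u=e_n\}$ and $\{v=e_1\}$ are disjoint from $W$. Let $d,d',d''\in H^{2n-1}(S\times S,W)$ be their dual classes. The map $f$ factors through the submersion
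\[
\U(n)^2\to S\times S,\qquad (A,B)\mapsto(A^{-1}e_1,Be_n).
\]
The preimages of the three submanifolds in $\U(n)^2$ are the connected submanifolds $\{ABe_n=e_1\}$, $\{Ae_n=e_1\}$ and $\{Be_n=e_1\}$. Hence, for a suitable choice of orientations,
\[
f^*d=\beta_n(\gamma\delta),\qquad f^*d'=\beta_n(\gamma),\qquad f^*d''=\beta_n(\delta).
\]

The point $y_k=(e_k,e_{k+1})$ lies in $W_k$ and in no other $W_j$. Let $d_k\in H^{2n-1}(S\times S,W)$ be the coboundary of an orientation class in $H^{2n-2}(W,W\setminus\{y_k\})$. On $D_{n,k}=R_k\times R_{n-k}$ the map $f$ is a product of two maps. The equation $f(\rho)=y_k$ says that $\rho(\gamma)e_k=e_1$ in the first block and $\rho(\delta)e_n=e_{k+1}$ in the second. These are the conditions defining $\beta_k(\gamma)$ and $\beta_{n-k}(\delta)$. Thus, with a universal sign,
\[
f^*d_k=\pm\beta_k(\gamma)*\beta_{n-k}(\delta).
\]

The $W_k$ are closed connected orientable manifolds of dimension $2n-2$, and they meet one another in codimension at least two. Their fundamental classes therefore form a basis of $H_{2n-2}(W)$. Let
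\[
Q_k=\{(\cos t)u-(\sin t)e_n: u\in S_k',\ 0\leq t\leq\pi/2\}
\]
be the hemisphere with boundary $S_k'$ and pole $-e_n$. The chain $C_k=Q_k\times S_k''$ has boundary $W_k$. By the exact sequence of the pair, $H_{2n-1}(S\times S,W)$ is spanned by $[S\times\mathrm{pt}]$, $[\mathrm{pt}\times S]$ and the $[C_k]$.

The chain $C_k$ misses $\{u=e_n\}$ and $\{v=e_1\}$. It meets the diagonal only at $(-e_n,-e_n)$, and it does so transversally. Moreover $\langle d_j,[C_k]\rangle$ is $\pm1$ if $j=k$ and zero otherwise, and $d_j$ vanishes on the two absolute classes. Evaluating on our spanning set gives
\[
d=\pm d'\pm d''+\sum_k\pm d_k.
\]
Pulling back, we get \eqref{E:product} up to universal signs in front of $\beta_n(\gamma)$ and $\beta_n(\delta)$.

To find these two signs, take $\Gamma=\Z$. The class $\beta_n$ of a generator is non-zero, since its image in $H^{2n-1}(\U(n))$ is one of the standard exterior generators. Setting first $\delta=1$ and then $\gamma=1$ shows that both signs are $+$.
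\end{proof}

\begin{corollary}\label{C:poly}
For each of the four groups $G$ we have $\beta_n(I^{n+1})=0$. For $G=\U(n)$ with $n\geq2$, $x\in I^{n-1}$ and $y\in I$,
\begin{equation}\label{E:top}
\beta_n(xy)=\epsilon_{n,n-1}\,\beta_{n-1}(x)*\beta_1(y).
\end{equation}
\end{corollary}

\begin{proof}
First let $G=\U(n)$. For $x,y\in I$, equation \eqref{E:product} gives
\[
\beta_n(xy)=\sum_{k=1}^{n-1}\epsilon_{n,k}\,\beta_k(x)*\beta_{n-k}(y).
\]
Both assertions follow by induction on $n$.

For the other groups, naturality reduces the vanishing to the case where $\Gamma$ is free and $G=\GL(n,\C)$. The polar decomposition retracts $\GL(n,\C)$ onto $\U(n)$ and preserves each $B_k$. So in this case restriction to $\U(n)$ is an isomorphism on $V$.
\end{proof}

\subsection{Change of rank and fixed determinant}
Let $\DD\subset\C$ be the closed unit disk. For $a\in\DD$ and $2\leq j\leq n$, let $r_j(a)\in\SU(n)$ act on the span of $e_{j-1},e_j$ by the matrix
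\begin{equation}\label{E:givens}
\begin{pmatrix}a&b\\-b&\bar a\end{pmatrix},\qquad b=\sqrt{1-|a|^2},
\end{equation}
and fix the other basis vectors. It is diagonal when $|a|=1$.

\begin{lemma}\label{L:rank}
Let $n\geq3$ and $x\in I$. If $\beta_n(x)=0$ in $V(\Gamma,\SU(n))$, then $\beta_{n-1}(x)=0$ in $V(\Gamma,\U(n-1))$.
\end{lemma}

\begin{proof}
Define
\[
\kappa:\DD\times R_{n-1}\to R(\Gamma,\SU(n)),\qquad
\kappa(a,\rho)=r_n(a)^{-1}\bigl(\rho\oplus(\det\rho)^{-1}\bigr)r_n(a).
\]
If $|a|=1$, then $\kappa(a,\rho)$ takes values in $B_{n-1}$. If $\rho\in D_{n-1,k}$, it takes values in $B_k$, because $k\leq n-2$. So $\kappa$ is a map of pairs with source $(\DD,\partial\DD)\times(R_{n-1},D_{n-1})$. It suffices to show that
\[
\kappa^*\beta_n(\gamma)=\pm\eta\times\beta_{n-1}(\gamma),
\]
where $\eta$ generates $H^2(\DD,\partial\DD)$ and the sign depends only on $n$. By naturality we may suppose that $\gamma$ generates $\Gamma=\Z$, so that $R_{n-1}=\U(n-1)$. Then
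\[
s_\gamma\kappa(a,A)=r_n(a)^{-1}\bigl(bAe_{n-1}+\bar a(\det A)^{-1}e_n\bigr).
\]
Since $n\geq3$, the matrix $r_n(a)$ fixes $e_1$. So the preimage of $e_1$ is the connected submanifold $\{0\}\times\{Ae_{n-1}=e_1\}$. Along it, varying $A$ moves the expression in parentheses in all directions tangent to $S^{2n-3}$, and varying $a$ moves it in the directions $\C e_n$. Hence $e_1$ is a regular value, and the formula follows.
\end{proof}

\section{Action of the Torelli group on relative cohomology}\label{S:torelli}

\subsection{General construction of cycles}
Consider the right-angled Artin group
\[
A_n=\bigl\langle t_1,\dots,t_n : [t_i,t_j]=1\text{ for }|i-j|\geq2\bigr\rangle,
\]
and let $\lambda_j:A_n\to\Z$ be the exponent sum of $t_j$. Let $Y_n=S^1\times\DD^{n-1}$. To a point $(a_1,\dots,a_n)\in Y_n$ we assign the matrices
\[
t_1\mapsto\operatorname{diag}(\bar a_1,1,\dots,1),\qquad t_j\mapsto r_j(a_j)\quad(2\leq j\leq n).
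\]
When $|i-j|\geq2$ the corresponding matrices involve disjoint sets of coordinates. So this defines a map $\rho_n:Y_n\to R(A_n,\U(n))$. On the boundary face $|a_j|=1$, $j\geq2$, all the matrices lie in $B_{j-1}$. We thus obtain a class
\[
[Y_n]\in H_{2n-1}\bigl(R(A_n,\U(n)),D(A_n,\U(n))\bigr).
\]

\begin{proposition}\label{P:eval}
For $\gamma_1,\dots,\gamma_n\in A_n$,
\[
\bigl\langle\beta_n\bigl((\gamma_1-1)\cdots(\gamma_n-1)\bigr),[Y_n]\bigr\rangle=\pm\lambda_1(\gamma_1)\cdots\lambda_n(\gamma_n),
\]
where the sign depends only on $n$.
\end{proposition}

\begin{proof}
For $n=1$ this is the degree of $a\mapsto\bar a^{\lambda_1(\gamma_1)}$. Let $n\geq2$ and put $x=(\gamma_1-1)\cdots(\gamma_{n-1}-1)$. By \eqref{E:top} and the definition of $*$, we must evaluate $\beta_{n-1}(x)\times\beta_1(\gamma_n)$ on $\partial Y_n$, relative to $D'_{n,n-1}$.

Every face other than $\{|a_n|=1\}=Y_{n-1}\times S^1$ maps into $D'_{n,n-1}$. The remaining face maps to $R_{n-1}\times R_1$, and the second component of this map is the character $\gamma\mapsto\bar a_n^{\lambda_n(\gamma)}$. Hence $\beta_1(\gamma_n)$ pulls back to $-\lambda_n(\gamma_n)$ times the generator of the cohomology of the last circle. Up to a universal sign, the pairing is therefore $\lambda_n(\gamma_n)$ times the value of $\beta_{n-1}(x)$ on $Y_{n-1}\times\{1\}$.

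On $Y_{n-1}\times\{1\}$ the first component is the family $\rho_{n-1}$, pulled back by the retraction $A_n\to A_{n-1}$ that kills $t_n$. The result follows by induction.
\end{proof}

For a group $\Gamma$ let $H=H_1(\Gamma)=I/I^2$. Multiplication gives a surjection
\[
\mu_n:H^{\otimes n}\to I^n/I^{n+1}.
\]
Call a sequence $\alpha_1,\dots,\alpha_n\in H^1(\Gamma,\Z)$ \emph{realizable} if there is a homomorphism $h:\Gamma\to A_n$ with $\alpha_j=\lambda_j\circ h$ for all $j$. Naturality and Proposition \ref{P:eval} give the following.

\begin{corollary}\label{C:real}
Let $t\in H^{\otimes n}$. If $\beta_n(\mu_nt)=0$ in $V(\Gamma,\U(n))$, then $\langle\alpha_1\otimes\cdots\otimes\alpha_n,t\rangle=0$ for every realizable sequence.
\end{corollary}

\subsection{Cycles from curves on the surface}
For a free group every sequence is realizable. For $\pi$ we need to produce enough of them. Identify $H_1(M,\Z)$ with $H^1(M,\Z)$ by the intersection form $\omega$. Let $n\geq2$. Call $v_1,\dots,v_n\in H_1(M,\Z)$ \emph{admissible} if each consecutive pair $v_j,v_{j+1}$ is a basis of an isotropic direct summand of rank two.

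\begin{lemma}\label{L:curves}
Admissible sequences are realizable.
\end{lemma}

\begin{proof}
We first represent the $v_j$ by oriented simple closed curves $c_j$ with $c_j\cap c_{j+1}=\emptyset$. The primitive class $v_1$ is represented by a non-separating curve \cite[Ch.\ 6]{FM}.

Suppose $c_j$ has been chosen. Take a subsurface $M'$ of genus $g-1$ with one boundary component, disjoint from $c_j$. Then $v_{j+1}=w+kv_j$, where $w\in H_1(M',\Z)$ is primitive and $k\in\Z$. Represent $w$ by a simple closed curve $c\subset M'$. The complement of $c\cup c_j$ is connected, so we can band $c$ to a parallel copy of $c_j$ so as to add either $v_j$ or $-v_j$ to its class. The new curve is again disjoint from $c_j$ and homologically independent of it. Repeating this $|k|$ times gives $c_{j+1}$.

We now use the construction of Crisp and Wiest \cite{CW}. Put the curves in general position, away from $p$. To a generic based loop assign the word that records a letter $t_j^{\pm1}$ for each crossing with $c_j$, according to its sign. A generic homotopy changes this word by cancellations, and by exchanging letters $t_i^{\pm1},t_j^{\pm1}$ when the loop passes a point of $c_i\cap c_j$. Such points exist only if $|i-j|\geq2$. So we obtain a homomorphism $h:\pi\to A_n$, and $\lambda_j\circ h$ is the intersection number with $v_j$.
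\end{proof}

\begin{lemma}\label{L:span}
A multilinear form on $H_1(M,\C)^n$ that vanishes on all admissible sequences has the form $\sum_{j=1}^{n-1}\omega(v_j,v_{j+1})f_j$, where $f_j$ is multilinear in the variables other than $v_j,v_{j+1}$.
\end{lemma}

\begin{proof}
Let $Z\subset H_1(M,\C)^n$ be the subscheme defined by the $n-1$ equations $\omega(v_j,v_{j+1})=0$. Let $Z^\circ$ be the open subset where no $v_j$ vanishes. The equations have independent differentials on $Z^\circ$. Moreover $Z^\circ$ is an iterated bundle with fibers $v_j^\perp\setminus\{0\}$. So it is smooth and irreducible of codimension $n-1$.

Consider the part of $Z$ where exactly $k\geq1$ of the $v_j$ vanish. At most $2k$ of the equations become trivial there. So this part has codimension at least $2gk+(n-1-2k)>n-1$. Every component of $Z$ has codimension at most $n-1$, and therefore $Z^\circ$ is dense in $Z$. Thus $Z$ is a generically reduced complete intersection, and hence it is reduced.

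If $v$ is primitive, its admissible successors are the classes $w+kv$ in the proof of Lemma \ref{L:curves}. They are Zariski dense in $v^\perp$, because the primitive vectors of a lattice of rank $2g-2\geq2$ are Zariski dense. By induction along the iterated bundle, the admissible sequences are Zariski dense in $Z$.

The given form therefore lies in the ideal generated by the $\omega(v_j,v_{j+1})$. Taking components of multidegree $(1,\dots,1)$ finishes the proof.
\end{proof}

\begin{proposition}\label{P:inj}
Let $\Gamma$ be $\pi$ or a finitely generated free group, and let $n\geq2$. Then $\beta_n:I^n/I^{n+1}\to V(\Gamma,\U(n))$ is injective.
\end{proposition}

\begin{proof}
Suppose $\beta_n(\mu_nt)=0$. If $\Gamma$ is free, Corollary \ref{C:real} gives $t=0$. Now let $\Gamma=\pi$, with standard generators $a_i,b_i$. By Corollary \ref{C:real} and the two lemmas, $t$ lies in the two-sided ideal of the tensor algebra generated by $\sum_i(a_i\otimes b_i-b_i\otimes a_i)$. The image of this tensor in $I^2/I^3$ is the class of $\prod_i[a_i,b_i]-1=0$. Hence $\mu_nt=0$.
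\end{proof}

\subsection{Proof of Theorem \ref{T:johnson}}
Equivariance was noted in Section \ref{S:def}, and the inclusion $I^{n+1}\subset\ker\beta_n$ is Corollary \ref{C:poly}. Suppose that $x\in I$ and $\beta_n(x)=0$ in $V(\Gamma,G)$.

We first show that $x\in I^2$. Let $\alpha:\Gamma\to\Z$ be a homomorphism, and consider the composition
\[
V(\Gamma,G)\to V(\Z,\SU(n))\to H^{2n-1}(\SU(n)).
\]
The products in \eqref{E:product} are coboundaries, so they vanish in absolute cohomology. The composition therefore takes $\beta_n(\gamma)$ to $\alpha(\gamma)$ times the pull-back of the orientation class of $S^{2n-1}$, and this pull-back is non-zero. Thus every $\alpha$ vanishes on the class of $x$ in $I/I^2$, which gives $x\in I^2$.

By restriction and repeated use of Lemma \ref{L:rank}, we have $\beta_j(x)=0$ in $V(\Gamma,\U(j))$ for $2\leq j\leq m$. For such $j$, Proposition \ref{P:inj} shows that $x\in I^j$ implies $x\in I^{j+1}$. Hence $x\in I^{m+1}$. This proves (1).

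The lower central quotients of free groups and surface groups are torsion-free \cite{Lab}. By Jennings' theorem \cite{Je} it follows that, for these groups,
\begin{equation}\label{E:dim}
\gamma-1\in I^{k}\iff\gamma\in L^k\Gamma.
\end{equation}
So an automorphism acts trivially on $I/I^{k+1}$ if and only if it acts trivially on $\Gamma/L^{k+1}\Gamma$. Part (2) now follows from (1). Part (3) follows from (2) and Lemma \ref{L:fixed}. \qed

\begin{proof}[Proof of Corollary \ref{C:words}]
By Theorem \ref{T:johnson} (1) and \eqref{E:dim}, the class $\beta_n(w)=\beta_n(w-1)$ is non-zero. The first assertion follows from Lemma \ref{L:fixed}. The second holds because $\beta_n(w)$ would vanish if $s_w$ omitted the value $e_1$.
\end{proof}

\section{Topology of the character variety and further results}\label{S:topology}

\subsection{The stratification by type}
Write a semisimple representation as $\bigoplus_i\sigma_i^{\oplus k_i}$, with the $\sigma_i$ irreducible and pairwise non-isomorphic. Its \emph{type} is the unordered list of the pairs $(\dim\sigma_i,k_i)$. The goal of this subsection is the following.

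\begin{proposition}\label{P:strata}
Let $g\geq3$. Every isotopy of $\X(\pi,G)$ that starts at the identity preserves types.
\end{proposition}

Let $\X_n$ stand either for $\X(\pi,\U(n))$ for all $n$, or for $\X(\pi,\GL(n,\C))$ for all $n$. In the first case we fix a complex structure on $M$ and identify $\X_n$ with the moduli space of semistable bundles of rank $n$ and degree zero \cite{NS}. We use the following standard facts (see \cite{Las} in the first case and \cite{GM,Si,BS} in the second).

\begin{enumerate}
\item[(a)] $\X_n$ is an irreducible normal complex variety of dimension at least $g$. The irreducible representations form a smooth dense open subset. The direct sum map $\X_a\times\X_b\to\X_{a+b}$ is a finite morphism.
\item[(b)] Let $\sigma,\sigma'$ be non-isomorphic irreducibles of dimensions $a,b$, and put $e=(g-1)ab$. Near $\sigma\oplus\sigma'$, the variety $\X_{a+b}$ is the product of a smooth germ and a cone. In the unitary case the cone consists of the $e\times e$ matrices of rank at most one. In the complex case it consists of the traceless $2e\times2e$ matrices of rank at most one.
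\end{enumerate}

The link of the cone in (b) is a circle bundle, either over $\mathbb P^{e-1}\times\mathbb P^{e-1}$ or over the incidence hypersurface in $\mathbb P^{2e-1}\times\mathbb P^{2e-1}$. Since $g\geq3$ we have $e\geq2$. The link then has dimension at least five and second Betti number one. Hence
\begin{equation}\label{E:sing}
\text{$\X_{a+b}$ is not a rational homology manifold at $\sigma\oplus\sigma'$.}
\end{equation}

For a complex variety $Y$, let $\Sigma(Y)$ be the closure of the set of points where $Y$ is not a rational homology manifold. Let $Y^{(1)}$ be the normalization of the subvariety $\Sigma(Y)$. Put $Y^{(0)}=Y$ and $Y^{(j+1)}=(Y^{(j)})^{(1)}$.

These constructions are local and topological: a homeomorphism between open subsets of $Y$ lifts to their preimages in every $Y^{(j)}$. This is clear for $\Sigma$. For normalization, recall that the branches of a variety at a point are the local connected components of the locus where the variety is a topological manifold. The normalization is the completion of that locus in the sense of Fox \cite{Fo}.

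\begin{lemma}\label{L:tower}
Let $x\in\X_n$. The points of $\X_n^{(1)}$ over $x$ correspond to the unordered decompositions of $x$ into two non-zero summands, up to isomorphism. There is a point of $\X_n^{(j)}$ over $x$ if and only if $x$ has at least $j+1$ irreducible summands, counted with multiplicity.
\end{lemma}

\begin{proof}
Consider a variety
\[
P=(\X_{n_0}\times\cdots\times\X_{n_j})/W,
\]
where $W$ is a group of permutations of factors of equal rank. We claim that $\Sigma(P)$ is the closed set where some entry is reducible. Outside this set, $P$ is a finite quotient of a complex manifold, and so it is a rational homology manifold. In a dense part of this set, one entry is a sum of two non-isomorphic irreducibles, and the other entries are irreducible and distinct. The group $W$ acts freely there, so the claim follows from \eqref{E:sing}.

After renumbering the factors, an irreducible component of $\Sigma(P)$ is the image of a finite map from $\X_a\times\X_b\times\X_{n_1}\times\cdots\times\X_{n_j}$, where $a+b=n_0$. The generic fibers of this map are the orbits of a permutation group $W'$. It is generated by the stabilizer in $W$ of the index $0$, together with the exchange of the first two factors if $a=b$. The quotient by $W'$ is normal, so it is the normalization of the component.

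By induction, each component of $\X_n^{(j)}$ has the form $P$ and maps to $\X_n$ by direct sum. In particular, $\X_n^{(1)}$ is the disjoint union of the $\X_a\times\X_{n-a}$ with $a<n/2$ and, if $n$ is even, the symmetric square of $\X_{n/2}$. Both assertions follow from this and the description of $\Sigma(P)$.
\end{proof}

\begin{lemma}\label{L:germ}
Let $y_i\to x$ in $\X(\pi,G)$. If the germ of $\X(\pi,G)$ at each $y_i$ is homeomorphic to its germ at $x$, then $y_i$ has the same type as $x$ for large $i$.
\end{lemma}

\begin{proof}
If $G=\SU(n)$ or $\SL(n,\C)$, tensor product gives a finite covering map $\X(\pi,G)\times\X_1\to\X_n$ which preserves types. It therefore suffices to treat $\X_n$.

Suppose the assertion is false. Pass to a subsequence along which the type of $y_i$ is constant and different from that of $x$. Direct sum is proper by (a), so we may also assume that each irreducible summand of $y_i$ converges. By Lemma \ref{L:tower}, $x$ and $y_i$ have the same number $\ell$ of irreducible summands. The limits are therefore irreducible. Since the types differ, two non-isomorphic summands $\sigma_i,\sigma_i'$ of $y_i$ must have the same limit.

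Suppose $\ell\geq3$. Every decomposition of $x$ into two summands is a limit of decompositions of $y_i$. Splitting off $\sigma_i$ and splitting off $\sigma_i'$ give two different decompositions with the same limit. Thus $\X_n^{(1)}$ has more points over $y_i$ than over $x$, which is a contradiction.

Suppose $\ell=2$. Then $\X_n^{(1)}$ is smooth at the unique point over $y_i$. At the unique point over $x$ it is locally $\C^d\times(\C^d/\pm1)$, where $d=\dim\X_{n/2}\geq3$. This is not a manifold, since its integral local homology has $2$-torsion. Again we have a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:strata}]
Let $h_t$ be the isotopy and fix $x$. The germs at the points $h_t(x)$ are all homeomorphic. By Lemma \ref{L:germ}, the type of $h_t(x)$ is a locally constant function of $t$.
\end{proof}

\subsection{Proofs}
We use Palais' covering homotopy theorem \cite[Thm.\ II.7.3]{Br}, in the following form. Let a compact Lie group act on a metrizable space $X$. Let $h_t$ be a homotopy of self-maps of the orbit space that starts at the identity and preserves orbit types. Then $h_t$ is covered by an equivariant homotopy of self-maps of $X$ that starts at the identity.

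The end of such a lift is determined only up to conjugation, which may vary from point to point. We remove this ambiguity by evaluating on an element whose holonomy is trivial.

\begin{proposition}\label{P:criterion}
Let $g\geq2$ and $n\geq2$. Suppose that $\phi^\sharp$ is joined to the identity of $\X(\pi,G)$ by a homotopy that preserves types. Let $q:\pi\to F$ be a homomorphism to a finitely generated free group, and let $\gamma\in\pi$ satisfy $q(\phi_*\gamma)=1$. Then $q(\gamma)\in L^{m+1}F$.
\end{proposition}

\begin{proof}
We first write $\X(\pi,G)$ as an orbit space $\K/\U(n)$. If $G$ is compact, let $\K=\Hom(\pi,G)$. Otherwise, embed $\Hom(\pi,G)$ as a closed subvariety of a space of tuples of matrices, by recording the images of the standard generators and of their inverses. Let $\K$ be the Kempf--Ness set, consisting of the points of minimal Hilbert--Schmidt norm in their conjugacy classes.

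The set $\K$ contains the unitary representations, and it consists of semisimple ones. The map $\K/\U(n)\to\X(\pi,G)$ is a homeomorphism, and the stabilizer in $\U(n)$ of a point of $\K$ is maximal compact in its stabilizer in $\GL(n,\C)$ (see \cite{Sc}). At a point of type $(n_i,k_i)_i$ the stabilizer is thus $\prod_i\U(k_i)$, acting on $\C^n\simeq\bigoplus_i\C^{k_i}\otimes\C^{n_i}$ in the standard way. So the type determines the orbit type.

Palais' theorem now gives an equivariant homotopy $\Phi_t:\K\to\K$ such that $\Phi_0$ is the identity and $\Phi_1(\rho)$ is conjugate to $\rho\circ\phi_*$ for every $\rho$. Put $K=G\cap\U(n)$ and define
\[
f_t:\Hom(F,K)\to G,\qquad f_t(\sigma)=\Phi_t(\sigma\circ q)(\gamma).
\]
This is an equivariant homotopy, and $f_0(\sigma)=\sigma(q(\gamma))$. The matrix $f_1(\sigma)$ is conjugate to $\sigma(q(\phi_*\gamma))=1$, so it equals $1$. By Lemma \ref{L:fixed}, $\beta_n(q(\gamma))=0$ in $V(F,K)$. The conclusion follows from Theorem \ref{T:johnson} (1) and \eqref{E:dim}.
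\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The group $\Mod(M)$ is generated by Dehn twists about non-separating curves, and its center is trivial for $g\geq3$ \cite{FM}. So $\phi$ moves the isotopy class of some unoriented non-separating simple closed curve. Let $\gamma\in\pi$ represent this curve.

By a theorem of Bogopolski and Howie \cite{Bo,Ho}, two elements of $\pi$ with the same normal closure are conjugate up to inversion. Hence $\gamma$ and $\phi_*\gamma$ have different normal closures. The theorem holds for $\phi$ if and only if it holds for $\phi^{-1}$. Replacing $(\phi,\gamma)$ by $(\phi^{-1},\phi_*\gamma)$ if necessary, we may therefore assume that $\gamma$ has non-trivial image in
\[
\pi/\langle\!\langle\phi_*\gamma\rangle\!\rangle\simeq\Z*\pi',
\]
where $\pi'$ is the fundamental group of a closed surface of genus $g-1$.

The group $\pi'$ is fully residually free \cite{BaG,BaB}: any finite set of non-trivial elements stays non-trivial under some homomorphism to a free group. Apply this to the syllables of the image of $\gamma$ in the free product. We obtain a homomorphism $q:\pi\to F$ to a finitely generated free group, with $q(\phi_*\gamma)=1$ and $q(\gamma)\neq1$. Since $F$ is residually nilpotent, there is $N\geq2$ with $q(\gamma)\notin L^NF$.

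Let $n\geq N$, so that $m+1\geq N$. If $\phi^\sharp$ were isotopic to the identity, the isotopy would preserve types by Proposition \ref{P:strata}. Proposition \ref{P:criterion} would then give $q(\gamma)\in L^{m+1}F\subset L^NF$, a contradiction.
\end{proof}

\begin{remark}
Let $\tau$ be the Dehn twist about a separating curve of genus $h$, where $0<h<g$. We may suppose that $\tau_*$ fixes $a_i,b_i$ for $i\leq h$ and conjugates the other generators by $\prod_{i\leq h}[a_i,b_i]$. Define $q:\pi\to F=\langle x,y\rangle$ by sending $a_1,b_1,a_g,b_g$ to $x,y,y,x$ and the other generators to $1$. Then $q(b_ga_1^{-1})=1$, whereas
\[
q\bigl(\tau_*(b_ga_1^{-1})\bigr)=[[x,y],x]\notin L^4F.
\]
Apply Proposition \ref{P:criterion} to $\phi=\tau^{-1}$. For $g\geq3$ it follows that $\tau^\sharp$ is not isotopic to the identity whenever $G$ has rank at least three.
\end{remark}

\begin{remark}
In genus two the same proof gives Theorem \ref{T:main} for every non-central $\phi$, provided we consider only isotopies that preserve types.
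\end{remark}

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{4.7cm}|p{4.5cm}|l|}
\hline
Invariant & What acts trivially & Reference\\
\hline\hline
Borel cohomology, $\U(n)$ & the Torelli group & \cite{AB}\\
\hline
Borel cohomology, $\SL(2,\C)$ & the Prym--Torelli group & \cite{DWW}\\
\hline
Relative cohomology $V(\pi,G)$ & a subgroup of $\J_m$ & Thm.\ \ref{T:johnson} (2)\\
\hline
$\Hom(\pi,G)$ up to equivariant homotopy & a subgroup of $\J_m$ & Thm.\ \ref{T:johnson} (3)\\
\hline
$\X(\pi,G)$ up to isotopy, for infinitely many $n$ & only the identity & Thm.\ \ref{T:main}\\
\hline
\end{tabular}
\medskip
\caption{Action of mapping classes on representation and character varieties ($g\geq3$)}\label{Tab}
\end{table}

\end{document}
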